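# The topological Mott insulator as the global Hartree-Fock minimum for weak Rydberg dressing of any range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive fermions at a quadratic band touching can break time reversal spontaneously and form a Chern insulator. For Rydberg-dressed atoms on the checkerboard lattice, the evidence for this phase has been numerical and has relied on a truncated potential. We solve the Hartree-Fock problem of this model at weak coupling, keeping the entire potential, for any blockade radius and every temperature. We prove that below a critical temperature the free energy has exactly two minimizers among states with unit cells of arbitrary size. They carry loop currents and have Chern numbers $\pm1$. Above this temperature the minimizer is unique and symmetric. We obtain the gap and the critical temperature including their prefactors, and show that the tail of the potential enters the exponent. We also prove that a symmetric semimetal is not the Hartree-Fock ground state at any repulsion strength.

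## I. Introduction

Cold atoms in optical lattices allow the kinetic energy and the interactions of a Hubbard model to be tuned separately. Rydberg dressing adds a soft-core repulsion of adjustable range, and it has been combined with tunneling in a lattice Fermi gas [1]. A natural target for this platform is the topological Mott insulator [2], a quantum anomalous Hall (QAH) phase produced by interactions alone.

Sun, Yao, Fradkin and Kivelson [3] showed that a quadratic band touching is marginally unstable to repulsion. Comparing uniform order parameters in mean-field theory, they found a QAH state with an exponentially small gap and a critical temperature of the same order. Exact diagonalization and density matrix renormalization group (DMRG) studies support this phase on the checkerboard lattice [4–6], and Ref. [6] also treats weak first- and second-neighbor interactions perturbatively. Gap asymptotics within a uniform Hartree-Fock ansatz were recently worked out for the kagome lattice [7].

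Cardarelli *et al.* [8] studied the Rydberg potential on the checkerboard lattice, using Hartree-Fock iteration in an eight-site cell and DMRG on cylinders. They kept four neighbor shells, which restricted the blockade radius to about two lattice spacings. They located the QAH phase at first-neighbor repulsions of roughly $2t$ to $6t$, where $t$ is the hopping amplitude, and reported a metal below this range. None of these calculations shows that the QAH state is the global minimum, even in mean-field theory. The question is a real one: a long-range potential can favor large unit cells, and inhomogeneous solutions already appear at small doping [9].

Here we settle this question at weak coupling, with no truncation, no prescribed unit cell and no restriction on the blockade radius or temperature. The results are theorems about the Hartree-Fock functional. They do not control fluctuations beyond it.

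Global Hartree-Fock minimizers are known for the half-filled Hubbard model [10]; see Ref. [11] for recent work on its bilayer. Our first free-energy bound adapts the relative-entropy argument for translation invariance in BCS theory [12–14]. Our spectral expansion follows the method reviewed in Ref. [14], and we use convexity in the squared Hamiltonian as in Ref. [15]. These tools do not suffice here, because the resulting bound does not separate charge order from QAH order at leading order. The new step is a local estimate that separates them.

Section II defines the model and the variational problem. Section III presents the phase diagram, and Sec. IV relates it to the dressing parameters. The proofs are given in the Appendices.

## II. Interacting fermions on the checkerboard lattice

### A. Model

We set $t$, $k_B$ and the nearest-neighbor distance to one. Sites are $j\in\mathbb Z^2$, and $\eta_j=(-1)^{j_1+j_2}$ distinguishes the sublattices. A vector $r$ is called even or odd according to the parity of $r_1+r_2$. The average over $p\in[-\pi,\pi]^2$ is written $\langle\cdot\rangle$. We identify a function $f(p)$ with its coefficients $f(r)=\langle f(p)e^{ip\cdot r}\rangle$ and with the matrix $f_{ij}=f(i-j)$.

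The Hamiltonian is

$$\hat H=\sum_{ij}h_{ij}\hat c_i^\dagger \hat c_j+\frac12\sum_{i\ne j}V(i-j)\left(\hat n_i-\tfrac12\right)\left(\hat n_j-\tfrac12\right),\tag{1}$$

$$h=a_0+\eta b_0,\qquad a_0=-2(\cos p_1+\cos p_2),\qquad b_0=-4J\sin p_1\sin p_2 .\tag{2}$$

Here $J\neq0$ is the alternating diagonal hopping, and Ref. [8] uses $J=1/2$. The bands $\pm(a_0^2+b_0^2)^{1/2}$ touch at $X=(\pi,0)$ and $X'=(0,\pi)$, which coincide in the reduced Brillouin zone. The function

$$w(p)=1+\cos p_1\cos p_2$$

is comparable to the squared distance from these points.

Rydberg dressing gives $V(r)=E_p/[1+(|r|/r_c)^6]$ for $r\ne0$. More generally, we allow any potential with the symmetry of the square such that

$$V=\lambda v,\qquad v\ge0,\qquad v(0)=0,\qquad v(r)=1\ \text{ for }|r|=1,\qquad \sum_r v(r)|r|^3\le M .\tag{3}$$

Thus $\lambda=V_1>0$ is the first-neighbor repulsion. The full Rydberg potential satisfies Eq. (3) for every $r_c$, and so do its truncations. We also define the total repulsion between the sublattices,

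$$g=\sum_{r\ \rm odd}V(r),\qquad 4\lambda\le g\le M\lambda .$$

Positive constants $c,C$ depend only on $J$ and $M$.

### B. Hartree-Fock states

A Hartree-Fock state is a Hermitian matrix $G$ with $\|G\|\le1/2$, where $G+1/2$ is the one-body density matrix. We admit every *periodic* $G$, with any unit cell. Let $\mathrm{Av}$ be the average over sites $j$, and $\tau(G)=\mathrm{Av}\,G_{jj}$ the trace per site. The free energy per site is

$$F(G)=\tau(hG)+\tfrac12\mathcal W(G)-T\,\tau S(G),\tag{4}$$

$$\mathcal W(G)=\sum_rV(r)\,\mathrm{Av}\left(G_{jj}G_{j+r,j+r}-|G_{j+r,j}|^2\right),$$

with $S(x)=-\sum_\pm(\frac12\pm x)\ln(\frac12\pm x)$.

Any state in a finite box can be repeated periodically, which changes its free energy only by boundary terms. The infimum of $F$ is therefore the thermodynamic limit of the fully unrestricted problem. Pairing can be omitted because $V\ge0$ [10].

The minimizers will turn out to have the form

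$$G=-(\varphi_a+\eta\varphi_b+i\eta\varphi_m).\tag{5}$$

The real functions $\varphi_a,\varphi_b,\varphi_m$ transform like $\cos p_1+\cos p_2$, $\sin p_1\sin p_2$ and $\cos p_1-\cos p_2$, respectively, under the point group and under $p\to p+(\pi,\pi)$. The component $\varphi_m$ describes staggered loop currents and is odd under time reversal.

We call a state (5) with $\varphi_m=0$ *symmetric*. Such states have all the lattice, particle-hole and time-reversal symmetries of Eq. (1).

## III. Phase diagram with untruncated Rydberg interactions

### A. Half filling

The first statement holds at every coupling.

**Proposition 1.** *For every $\lambda>0$, no symmetric state minimizes $F$ at $T=0$.*

A symmetric semimetal therefore cannot be the mean-field ground state anywhere in the range $V_1\le2t$ where Ref. [8] found no order. At weak coupling the minimizers can be identified completely.

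**Theorem 1.** *There is $\lambda_0(J,M)>0$ such that, for every potential (3) with $\lambda\le\lambda_0$, there is a temperature $T_c>0$ with the following properties.*

1. *For $0\le T<T_c$, $F$ has exactly two minimizers among all periodic states. They have the form (5) with opposite nonzero $\varphi_m$. Their Hartree-Fock bands are gapped, and the lower bands have Chern numbers $+1$ and $-1$.*
2. *For $T\ge T_c$, the minimizer is unique and symmetric. The loop currents vanish continuously as $T\uparrow T_c$.*
3. *At every $T$, every periodic state $G'$ satisfies*

$$F(G')-\min F\ \ge\ \tfrac14\lambda^2\,\mathrm{Av}\,(G'_{jj})^2 .\tag{6}$$

Since $G'_{jj}$ is the deviation of the density from $1/2$, Eq. (6) assigns a cost to every density modulation, whatever its period. The theorem also excludes bond order, nonuniform current patterns, and their coexistence with the QAH order. For the Rydberg potential, one value of $\lambda_0$ serves any bounded range of $r_c$.

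The proof rests on the following mechanism. The QAH mass anticommutes with $h$, so it changes the squared Hamiltonian only at second order. A density imbalance between the sublattices changes it at first order, through the diagonal hopping. This first-order change has $d$-wave symmetry, and a slowly varying current pattern cannot cancel it. Its cost grows logarithmically with the range of energies included, and so exceeds any lattice-scale advantage of charge order.

### B. Gap and critical temperature

Let $2\Delta_0$ be the band gap at $X$ at $T=0$. Its ratio to the minimal band gap tends to one as $\lambda\to0$. Write $\sigma(r)=(-1)^{r_1}$, let $\gamma_E$ be Euler's constant, and let $\mathrm{AGM}$ be the arithmetic-geometric mean.

**Theorem 2.** *As $\lambda\to0$ at fixed $v$ and $J$,*

$$g\ln\frac1{\Delta_0}\to4\pi\,\mathrm{AGM}(1,2|J|),\qquad \frac{\Delta_0}{T_c}\to\pi e^{-\gamma_E}.\tag{7}$$

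*For $J=1/2$,*

$$\Delta_0=32\exp\left(-\frac{4\pi}{g}-\pi\,\mathcal C\right)[1+o(1)],\tag{8}$$

*where the constant $\mathcal C$ depends only on the shape $v$:*

$$\mathcal C=\sum_{r,r'\,\rm odd}\frac{V(r)V(r')}{g^2}\,\mathfrak a(r-r')+\sum_r\frac{V(r)\sigma(r)}{g}\left\langle\frac{r_1r_2\sin p_1\sin p_2-r_1^2(\cos p_1+\cos p_2)}{2w}\cos (p\cdot r)\right\rangle,\tag{9}$$

*and $\mathfrak a(r)=\langle[1-\sigma(r)\cos (p\cdot r)]/w\rangle$.*

The function $\mathfrak a$ is the potential kernel of the simple random walk on one sublattice, with $\mathfrak a(1,1)=1$ and $\mathfrak a(2,0)=4/\pi$ [16]. These values give $\langle(\cos p_1+\cos p_2)^2/w\rangle=2-4/\pi$ and $\langle\sin^2p_1\sin^2p_2/w\rangle=4/\pi-1$. For first- and second-neighbor interactions one then finds

$$\pi\,\mathcal C=\frac{3\pi}4+\frac12+\left(2-\frac\pi2\right)\frac{V_2}{V_1}.$$

## IV. Dependence on the experimental parameters

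For the Rydberg potential,

$$g=4V(1,0)+8V(2,1)+4V(3,0)+8V(3,2)+\dots$$

Every odd shell enters the exponent in Eq. (8), whereas even shells affect only the prefactor. If a truncation replaces $g$ by $g_{\rm tr}<g$, then

$$\ln\frac{\Delta_0}{\Delta_0^{\rm tr}}=4\pi\left(\frac1{g_{\rm tr}}-\frac1g\right)+O(1).$$

At weak coupling, any truncation thus underestimates the gap and $T_c$ by an exponentially large factor.

For large radii, $g\simeq\pi^2E_pr_c^2/(3\sqrt3)$. At fixed Rabi frequency and detuning, $E_p$ and the Rydberg admixture are fixed, while $r_c\propto C_6^{1/6}$ [8]. Increasing the van der Waals coefficient $C_6$ therefore reduces the exponent without increasing the admixture. Theorem 1 shows that no choice of radius leads to a competing crystal at sufficiently weak dressing.

The limiting ratio $2\Delta_0/T_c\approx3.53$ is close to the value of about $4$ implied by the intermediate-coupling data of Ref. [8].

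## V. Conclusions and outlook

We have determined all Hartree-Fock minimizers of the weakly dressed checkerboard model, for the full potential, any blockade radius and every temperature. The topological Mott insulator is the only ordered phase, and its energy scale is given by Eqs. (7)–(9).

Two limitations remain. We have not computed $\lambda_0$, and we do not claim that Theorem 1 reaches the working point $V_1=4t$ of Ref. [8]. The identity (B1) below holds at any coupling for $T>0$ and for gapped solutions at $T=0$, so it could be used to test global minimality there. The corresponding statement for the exact many-body ground state of Eq. (1) is not proved here.

## Appendix A: The uniform solution

### 1. Self-consistency and proof of Proposition 1

The three terms of Eq. (5) anticommute. With $\varphi=(\varphi_a,\varphi_b,\varphi_m)$ we therefore have $G^2=|\varphi(p)|^2$, and

$$F=-\langle a_0\varphi_a+b_0\varphi_b\rangle-\tfrac12\sum_rV(r)|\varphi(r)|^2-T\langle S(|\varphi(p)|)\rangle,\qquad|\varphi(p)|\le\tfrac12 .$$

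Multiplication of $\varphi(r)$ by $V(r)$, written $V\varphi$, is a compact operator. Hence $F$ is weakly lower semicontinuous on this weakly compact subset of $L^2$, and it has a minimizer there.

The interaction term is concave, so the minimizer also minimizes the functional in which that term is linearized. Pointwise minimization gives

$$K\varphi=(a,b,m)=(a_0,b_0,0)+V\varphi,\qquad K=2E\coth\frac E{2T},\qquad E=\sqrt{a^2+b^2+m^2},\tag{A1}$$

with $K=2E$ at $T=0$. The Hartree-Fock Hamiltonian $H=a+\eta b+i\eta m$ satisfies $H^2=E^2$ and $KG=-H$.

Suppose that the minimizer has $\varphi_m=0$. Insert $\varphi_m=xf$, with $f(p)$ bounded and of the right symmetry. At $T=0$, also multiply $\varphi_a$ and $\varphi_b$ by $(1-4x^2f^2)^{1/2}$. In both cases $F$ changes by $\frac12x^2(f,(K-V)f)+O(x^4)$, where $(\cdot,\cdot)$ is the $\ell^2$ product. Thus

$$(f,(K-V)f)\ge0\quad\text{for all }f\text{ with the symmetry of }\varphi_m .\tag{A2}$$

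By symmetry, $a$, $b$ and their gradients vanish at $X$ and $X'$. The second derivatives of $V\varphi$ with respect to $p$ are bounded by $M\lambda$. Therefore

$$|a-a_0|+|b-b_0|\le C\lambda w .\tag{A3}$$

If a symmetric state were a ground state, it would satisfy Eq. (A2) with $K\le C(1+\lambda)w$. Take $f=(\cos p_1-\cos p_2)/(w+\epsilon)$. Then $(f,Kf)\le C(1+\lambda)\ln(1/\epsilon)$, while the nearest neighbors alone give $(f,Vf)\ge c\lambda\ln^2(1/\epsilon)$. For small $\epsilon$ this contradicts Eq. (A2), which proves Proposition 1. ∎

### 2. Stability on the odd sites

From now on $\lambda$ is small, and $\varphi$ is a solution of Eq. (A1) with $T>0$ or $\varphi_m\ne0$. By Eq. (A3), $(a^2+b^2)^{1/2}$ is comparable to $w$, so $K\ge cw$.

The form $(f,wf)$ is one quarter of the sum of $|\sigma(r)f(r)-\sigma(r')f(r')|^2$ over diagonal bonds. Write $\|f\|_K^2=(f,Kf)$. The Cauchy-Schwarz inequality along a path gives

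$$|\sigma(r)f(r)-\sigma(r')f(r')|^2\le C|r-r'|\,\|f\|_K^2\qquad(r-r'\text{ even}).\tag{A4}$$

The operator $K$ preserves each sublattice. For $f$ supported on odd sites, define $\ell(f)=\frac14\sum_{|e|=1}\sigma(e)f(e)$. Equation (A4) implies

$$|\sigma(r)f(r)-\ell(f)|\le C|r|^{1/2}\|f\|_K,\qquad(f,Vf)\le2g|\ell(f)|^2+C\lambda\|f\|_K^2 .\tag{A5}$$

In particular, $K-V\ge K/2$ on the kernel of $\ell$.

If $f\ne0$ and $(f,(K-V)f)\le0$, then Eq. (A5) gives $\|f\|^2_K\le C\lambda|\ell(f)|^2$. In that case $\ell(f)\ne0$ and

$$\sigma(r)f(r)=\ell(f)\big[1+O(\sqrt{\lambda|r|})\big],\qquad (Vf)(X+k)=g\,\ell(f)\big[1+O(\sqrt\lambda+|k|)\big].\tag{A6}$$

This applies to a nonzero $\varphi_m$, and shows that $\Delta:=|m(X)|>0$. Since $m$ is even about $X$, it also gives $\big||m|-\Delta\big|\le C\Delta w$. In all cases, therefore,

$$K\ge c(w+\Delta+T),\qquad E\le C(w+\Delta).\tag{A7}$$

Let $\psi$ minimize $(f,(K-V)f)$ over functions on the odd sites with $\ell(f)=1$, and let $\kappa$ be the minimum. Coercivity on the kernel of $\ell$ makes $\psi$ exist and be unique. It is therefore real, has the symmetry of $\varphi_m$, and satisfies $\psi(e)=\sigma(e)$ for $|e|=1$.

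Writing $f=\ell(f)\psi+f^\perp$, the cross term vanishes by minimality, and

$$(f,(K-V)f)\ge\kappa|\ell(f)|^2+\tfrac12\|f^\perp\|_K^2 .\tag{A8}$$

For $T\le1$, a trial function on the four nearest neighbors gives $\kappa\le C$. Equation (A5) then gives $\|\psi\|_K\le C$ and $|\psi(r)|\le C|r|^{1/2}$.

Call the solution *stable* if $\kappa\ge0$. If $\varphi_m\ne0$, then $(K-V)\varphi_m=0$, so $\psi\propto\varphi_m$ and $\kappa=0$. If $\varphi_m=0$, Eq. (A2) gives $\kappa\ge0$ for the minimizer. Hence the minimizer among the states (5) is always stable.

### 3. The susceptibility

Let $\Gamma(p)=1/K(p)$ and $\chi=\langle\Gamma\rangle$. For even $r$,

$$\sigma(r)\Gamma(r)=\chi-A(r),\qquad A(r)=\left\langle\frac{1-\sigma(r)\cos (p\cdot r)}{K}\right\rangle,\qquad0\le A(r)\le C|r| .\tag{A9}$$

The bound holds because the numerator is at most $\min(2,C|r|^2w)$.

On the odd sites, the operator $\sigma V^{1/2}K^{-1}V^{1/2}\sigma$ equals $g\chi|u\rangle\langle u|-\mathcal A$. Here $u=(V/g)^{1/2}$ is a unit vector, and $\mathcal A$ has kernel $\sqrt{V(r)}A(r-r')\sqrt{V(r')}$ and norm at most $C\lambda$. Its largest eigenvalue is thus $\mu=g\chi+O(\lambda)$.

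Stability is equivalent to $\mu\le1$, and $\kappa=0$ is equivalent to $\mu=1$. Stable solutions therefore satisfy

$$g\chi\le1+C\lambda .\tag{A10}$$

If $\kappa=0$, first-order perturbation theory in $\mathcal A$ gives

$$\chi=\frac1g+\frac1{g^2}\sum_{r,r'\,\rm odd}V(r)V(r')A(r-r')+O(\lambda).\tag{A11}$$

## Appendix B: Comparison with arbitrary periodic states

Let $G$ be a stable solution and $G'$ any periodic state. Set $Q=G'-G$ and $\delta F=F(G')-F(G)$. Denote the columns of $Q$ by $q_j(r)=Q_{j+r,j}$, their parts on odd and even $r$ by $q_j^o$ and $q_j^e$, and the density by $\rho_j=Q_{jj}=G'_{jj}$. For a site-dependent quantity, $\|\rho\|^2=\mathrm{Av}|\rho_j|^2$.

### 1. First bound

The function $x\mapsto-TS(\sqrt x)$ is strictly convex for $T>0$, and its derivative at $G^2$ is $K/2$. Klein's trace inequality therefore gives

$$\mathcal B:=T\tau S(G)-T\tau S(G')-\tfrac12\tau\big[K(G'^2-G^2)\big]\ge0 .$$

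At $T=0$ this follows from $G'^2\le G^2=1/4$. Using $KG=-H$, we obtain the identity

$$\delta F=\mathcal B+\tfrac12\mathrm{Av}\,\|q_j\|_K^2+\tfrac12\mathcal W(Q).\tag{B1}$$

Decompose $q^e_j=\rho_j\Gamma/\chi+y_j$. Then $y_j(0)=0$ and $\|q_j^e\|_K^2=\rho_j^2/\chi+\|y_j\|_K^2$. Introduce three nonnegative quantities,

$$\mathcal O=\mathrm{Av}\,(q_j^o,(K-V)q_j^o),\qquad\mathcal Y=\mathrm{Av}\,\|y_j\|_K^2,\qquad\mathcal D=\tfrac12\sum_{|e|=1}\mathrm{Av}\,(\rho_j+\rho_{j+e})^2 .$$

Write $\mathcal W(Q)=-\mathrm{Av}(q_j^o,Vq_j^o)+\mathcal W_1$. Completing the square shows that the Hartree terms with odd $r$ contribute at least $\lambda\mathcal D-g\|\rho\|^2$ to $\mathcal W_1$.

For even $r$, put $z_j(r)=\sigma(r)q_j(r)-\rho_j$. Abbreviate $z=z_j(r)$ and $z'=z_{j+r}(-r)$. Hermiticity of $Q$ gives

$$\rho_j\rho_{j+r}-|q_j(r)|^2=-\rho_jz'-\rho_{j+r}z-zz' .$$

By Eqs. (A4) and (A9),

$$\|z(r)\|\le C|r|\big(\|\rho\|/\chi+\sqrt{\mathcal Y}\big),\qquad\|z(r)\|^2\le C|r|\big(\|\rho\|^2/\chi+\mathcal Y\big).$$

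We use the first estimate for the terms linear in $z,z'$ and the second for $zz'$. Summing against $V$ gives, for small $\lambda$,

$$\mathcal W_1\ge\lambda\mathcal D-\tfrac14\mathcal Y-\left(g+C\lambda/\chi+C\lambda^2\right)\|\rho\|^2 .\tag{B2}$$

Inserting this in Eq. (B1) yields

$$2\delta F\ge2\mathcal B+\mathcal O+\tfrac34\mathcal Y+\lambda\mathcal D+\left[\frac{1-C\lambda}\chi-g-C\lambda^2\right]\|\rho\|^2 .\tag{B3}$$

If $g\chi\le1/2$, the bracket is at least $g/2$, and Eq. (B7) below follows at once.

Assume from now on that $g\chi>1/2$. Equation (A10) then shows only that the bracket is at least $-C\lambda^2$. Equation (A7) gives $\chi\le C\ln[2+1/(T+\Delta)]$, and hence

$$T+\Delta\le e^{-c/\lambda}.\tag{B4}$$

### 2. Second bound

For a periodic Hermitian $H'$, let

$$\Omega(H')=\min_{G''}\left[\tau(H'G'')-T\tau S(G'')\right]=-T\tau\ln\left[2\cosh(H'/2T)\right].$$

For $H'=H$ the minimum is attained at $G$. Given a periodic Hermitian $\Sigma$, put

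$$Y=(H+\Sigma)^2-H^2,\qquad Z_\omega=(E^2+\omega^2)^{-1/2}\,Y\,(E^2+\omega^2)^{-1/2}.$$

The product formula for $\cosh$ gives $\Omega(H+\Sigma)-\Omega(H)=-T\sum_\omega\tau\ln(1+Z_\omega)$, where $\omega=\pi T,3\pi T,\dots$. At $T=0$, $T\sum_\omega$ stands for $\int_0^\infty d\omega/2\pi$. Since $T\sum_\omega(E^2+\omega^2)^{-1}=1/(2K)$,

$$\Omega(H+\Sigma)-\Omega(H)=\tau(G\Sigma)-\tfrac12\tau(\Sigma K^{-1}\Sigma)+\mathcal R,\qquad\mathcal R=T\sum_\omega\tau\big[Z_\omega-\ln(1+Z_\omega)\big].$$

Every term of $\mathcal R$ is nonnegative. Using $G'$ as a trial state for $\Omega(H+\Sigma)$ gives

$$\delta F\ge-\tau(\Sigma Q)-\tfrac12\tau(\Sigma K^{-1}\Sigma)+\mathcal R+\tfrac12\mathcal W(Q).$$

We choose

$$\Sigma_{j+r,j}=-V(r)q_j^o(r)-g\rho_j\delta_{r,0}.\tag{B5}$$

Stability implies $VK^{-1}V\le V$ on the odd sites. Together with Eq. (A10), this gives

$$\tau(\Sigma K^{-1}\Sigma)\le\mathrm{Av}(q_j^o,Vq_j^o)+(g+C\lambda^2)\|\rho\|^2 .$$

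Equation (B2) now yields $2\delta F\ge2\mathcal R-\frac14\mathcal Y-C\lambda^2\|\rho\|^2$. Adding Eq. (B3),

$$4\delta F\ge2\mathcal B+\mathcal O+\tfrac12\mathcal Y+\lambda\mathcal D+2\mathcal R-C_0\lambda^2\|\rho\|^2,\tag{B6}$$

with $C_0$ depending only on $J$ and $M$. The last term is controlled by the following lemma, proved in Appendix C.

**Lemma.** *Fix $N>0$. For sufficiently small $\lambda$, and under Eq. (B4), the field (B5) satisfies*

$$2\mathcal R\ge N\lambda^2\|\rho\|^2-\tfrac12(\mathcal O+\lambda\mathcal D).$$

Taking $N=C_0+1$, we conclude that

$$4\delta F\ge2\mathcal B+\tfrac12(\mathcal O+\mathcal Y)+\lambda^2\|\rho\|^2 .\tag{B7}$$

Every stable solution is thus a global minimizer, and Eq. (6) holds.

### 3. The case of equality

If $\delta F=0$, Eqs. (B7) and (A8) give $q_j^e=0$ and $q_j^o=\alpha_j\psi$, with $\kappa\alpha_j=0$. For $\kappa>0$ this means $G'=G$.

Let $\kappa=0$. Hermiticity on nearest-neighbor bonds gives $\alpha_{j+e}=\alpha_j^*$. Hence, for some real $\beta$ and $\beta'$,

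$$G'=-\big[(\varphi_a+\beta\psi)+\eta\varphi_b+i\eta(\varphi_m+\beta'\psi)\big].$$

The three terms still anticommute, so $G'^2$ is a function of $p$. The condition $\mathcal B=0$ then forces $G'^2=G^2$.

The part of this equation that is odd under $p_1\leftrightarrow p_2$ reads $\beta\varphi_a\psi=0$. Near $X$, the function $\psi=K^{-1}V\psi$ does not vanish, by Eq. (A6), and $\varphi_a$ is not identically zero, by Eq. (A3). Thus $\beta=0$.

What remains is $(\varphi_m+\beta'\psi)^2=\varphi_m^2$. Since $\varphi_m$ is a multiple of $\psi$, this gives $\varphi_m+\beta'\psi=\pm\varphi_m$. The only minimizers are therefore $G$ and its time reverse.

## Appendix C: Proof of the Lemma

Fix a small $\epsilon>0$. Constants that depend on it are written $C_\epsilon$. Since $\|\Sigma\|\le C\lambda$ in operator norm, we may take $\lambda$ so small that $T,\Delta\le\epsilon$ and $Y$ has operator norm at most $\epsilon^2$.

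### 1. A local test function

For $\omega\ge\epsilon$, the spectrum of $Z_\omega$ lies in $(-1,1]$, where $x-\ln(1+x)\ge x^2/4$. Expand $Y_{j+r,j}=\sum_ke^{ik\cdot j}Y_k(r)$, a finite sum because $Y$ is periodic. Then

$$\tau Z_\omega^2=\sum_k\left\langle\frac{|Y_k(p)|^2}{[E(p)^2+\omega^2][E(p-k)^2+\omega^2]}\right\rangle .$$

For $|k|^2\le\epsilon$, both energies are at most $C[w(p)+\epsilon]$, by Eq. (A7). Keeping only frequencies between $w+\epsilon$ and $10(w+\epsilon)$ gives

$$\mathcal R\ge c\sum_{|k|^2\le\epsilon}\left\langle\frac{|Y_k|^2}{(w+\epsilon)^3}\right\rangle .$$

Define

$$\zeta(p)=\frac{\sin p_1\sin p_2}{(w+\epsilon)^3},\qquad\Lambda=\left\langle\frac{\sin^2p_1\sin^2p_2}{(w+\epsilon)^3}\right\rangle\ge c\ln\frac1\epsilon,\qquad L_j=\sum_r\zeta(r)Y_{j+r,j}.$$

The Fourier components of $L$ are $\langle\zeta Y_k\rangle$. If $P$ projects on $|k|^2\le\epsilon$, the Cauchy-Schwarz inequality gives

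$$\mathcal R\ge\frac c\Lambda\|PL\|^2,\tag{C1}$$

with $c$ independent of $\epsilon$.

### 2. The test function measures charge order

Let $\nu_j=\eta_j\rho_j$ be the staggered density. Then $\mathcal D=\frac12\sum_{|e|=1}\mathrm{Av}(\nu_j-\nu_{j+e})^2$. We claim that

$$\|L-8Jg\Lambda\,\nu\|\le C_\epsilon\lambda\left(\lambda\|\rho\|+\sqrt{\mathcal D}+\sqrt{\mathcal O}\right).\tag{C2}$$

Write $H+\Sigma=\eta b-g\rho+U$, where $U$ connects opposite sublattices:

$$U_{j+r,j}=a(r)+i\eta_{j+r}m(r)-V(r)q_j^o(r).$$

The coefficient $\zeta(r)$ vanishes for odd $r$ and changes sign under $r_1\to-r_1$. Hence $H^2$, $b^2$, $\rho^2$ and all terms connecting opposite sublattices drop out of $L$. This leaves

$$L_j=-g\sum_r\zeta(r)b(r)(\nu_j+\nu_{j+r})+\sum_r\zeta(r)(U^2)_{j+r,j}.\tag{C3}$$

We have $\langle\zeta b\rangle=-4J\Lambda+O(C_\epsilon\lambda)$ and $\sum_r|r||b(r)|\le C$. Also $\mathrm{Av}(\nu_{j+r}-\nu_j)^2\le C|r|^2\mathcal D$. The first sum in Eq. (C3) therefore equals $8Jg\Lambda\nu_j$, up to the first two errors in Eq. (C2).

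For the second sum, write $q_j^o=\alpha_j\psi+q_j^\perp$, where $|\alpha_j|=|\ell(q_j^o)|\le1$. Equations (A5) and (A8) give $\|q^\perp(r)\|\le C|r|^{1/2}\sqrt{\mathcal O}$. Hermiticity on a nearest-neighbor bond reads

$$(\alpha_j-\alpha_{j+e}^*)\,\sigma(e)=q^\perp_{j+e}(-e)^*-q_j^\perp(e).$$

Thus $\mathrm{Av}|\alpha_j-\alpha^*_{j+e}|^2\le C\mathcal O$.

For each $j$, define a matrix $U^{(j)}$ by making a replacement in $U$: every column $q_i^o$ becomes $\alpha_j\psi$ if $i-j$ is even, and $\alpha_j^*\psi$ if $i-j$ is odd. This matrix is invariant under the mirror $i_1\to2j_1-i_1$. Consequently,

$$\sum_r\zeta(r)\big[(U^{(j)})^2\big]_{j+r,j}=0 .$$

This cancellation is exact, however large $\alpha_j$ is.

The entries of $U$ and $U^{(j)}$ at displacement $r$ are bounded by $Cv(r)|r|^{1/2}$. Summing the bond estimate along a path from $j$ to $j+s$ gives

$$\Big(\mathrm{Av}\,\big|(U-U^{(j)})_{j+s+r,\,j+s}\big|^2\Big)^{1/2}\le C\lambda\,v(r)|r|^{1/2}(1+|s|)\sqrt{\mathcal O}.$$

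Now use $U^2-(U^{(j)})^2=(U-U^{(j)})U+U^{(j)}(U-U^{(j)})$, the bound $|\zeta(r)|\le\epsilon^{-3}$, and the moment condition (3). The second sum in Eq. (C3) then has norm at most $C_\epsilon\lambda\sqrt{\mathcal O}$. This proves Eq. (C2).

### 3. Conclusion

Since $\|P\nu\|^2\ge\|\rho\|^2-C\mathcal D/\epsilon$, Eqs. (C1) and (C2) give

$$\mathcal R\ge c\Lambda\lambda^2\|\rho\|^2-C_\epsilon\lambda^2\left(\lambda^2\|\rho\|^2+\mathcal D+\mathcal O\right).$$

Choose $\epsilon$ so that $c\Lambda\ge N$, and then choose $\lambda$ small. The Lemma follows. ∎

## Appendix D: Chern number, critical temperature and asymptotics

### 1. Chern number

Expanding Eq. (A1) at $p=X+k$ gives

$$a=-t_*(k_1^2-k_2^2)+O(|k|^3),\qquad b=4J_*k_1k_2+O(|k|^3),$$

$$t_*=1+\tfrac12\sum_rV(r)\sigma(r)r_1^2\,\varphi_a(r),\qquad J_*=J-\tfrac14\sum_rV(r)\sigma(r)r_1r_2\,\varphi_b(r).\tag{D1}$$

Suppose that $\varphi_m\ne0$. Then $E>0$ everywhere, and the bound $\big||m|-\Delta\big|\le C\Delta w$ gives $\min E=\Delta[1+o(1)]$.

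On the pair of momenta $p$ and $p+(\pi,\pi)$, $H$ is the combination of Pauli matrices with coefficient vector $(b,m,a)$. This vector is parallel to the $m$ axis only at $X$ and $X'$, and $m(X')=-m(X)$. The pair $(a,b)$ winds twice around $X$. The map to the unit sphere thus has degree $\pm2$ on $[-\pi,\pi]^2$.

This square covers the reduced zone twice, so the Chern number is $\pm1$. It changes sign with $m$.

### 2. Uniqueness of the critical temperature

For $T>0$, minimizing over symmetric states gives a solution of Eq. (A1) with $m=0$. Let $\mu(T)$ be its eigenvalue from Appendix A 3.

If $\mu(T)\le1$, Appendix B shows that this solution is the unique global minimizer. If $\mu(T)>1$, it violates Eq. (A2), and the minimizers have $\varphi_m\ne0$. It remains to show that $\mu$ crosses $1$ exactly once.

Compare such solutions at temperatures $T$ and $T'$, and set $\theta=\sup_p|(a,b)-(a',b')|/w$. As in Eq. (A3), $\theta\le C\lambda\langle|\varphi-\varphi'|\rangle$.

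The map $x\mapsto x\tanh(|x|/2T)/(2|x|)$ has $x$-derivative at most $C/|x|$. For $|x|$ comparable to $w$, its $T$-derivative is at most $CwT^{-2}e^{-cw/T}$, which has a bounded average over $p$. Hence $\theta\le C\lambda(\theta+|T-T'|)$, and so $\theta\le C\lambda|T-T'|$.

It follows that $\mu$ is continuous. From $\mu=g\chi+O(\lambda)$, it diverges as $T\to0$ and is below $1$ at large $T$.

Suppose that $\mu(T)\ge1$, so that $T\le e^{-c/\lambda}$, and let $T/2\le T'<T$. We have $\mu=\max_f(Vf,K^{-1}Vf)/(f,Vf)$, and the maximizer can be taken to solve $\mu Kf=Vf$. It therefore obeys Eq. (A6).

At fixed $a,b$, lowering the temperature to $T'$ raises $1/K$ everywhere. On the region $w\le T$, whose area is at least $cT$, the increase is at least $c(T-T')/T^2$. The change of $a,b$ multiplies $K$ by $1+O(\theta)$. Therefore

$$\mu(T')\ge\big[1-C\lambda(T-T')\big]\left[\mu(T)+c\lambda\,\frac{T-T'}T\right]>\mu(T),$$

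where the last step uses $\mu(T)\le C\lambda\ln(1/T)\ll1/T$. Thus $\mu$ crosses $1$ at a single temperature $T_c$.

As $T\uparrow T_c$, every weak limit of minimizers is a minimizer at $T_c$, by lower semicontinuity. Hence $\varphi_m(r)\to0$ for every $r$. This completes the proof of Theorem 1. ∎

### 3. Proof of Theorem 2

At $T=0$ and at $T=T_c$ we have $\kappa=0$, so Eqs. (A11) and (B4) apply. Let $E_0=(a_0^2+b_0^2)^{1/2}$. As $\lambda\to0$, dominated convergence gives $\varphi\to(a_0,b_0,0)/(2E_0)$ in $L^1$. Likewise, $A(r)$ tends to its value for $K=2E_0$.

By Eq. (D1), $t_*$ and $J_*$ then agree at the two temperatures up to $o(\lambda)$. The right-hand side of Eq. (A11) agrees up to $o(1)$.

To evaluate $\chi$, split the integral at a small fixed distance $k_0$ from $X$ and $X'$. The outer part converges to its noninteracting value. In the inner part, replacing $a,b$ by their quadratic terms costs $O(k_0)$, uniformly in $\lambda$. Replacing $|m|$ by $\Delta_0$ costs $O(\Delta_0)$.

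The quadratic dispersion has the constant density of states $1/(2\pi\mathcal M)$, with $\mathcal M=\mathrm{AGM}(t_*,2|J_*|)$. The remaining integrals are

$$\int_0^{\xi_0}\frac{d\xi}{\sqrt{\xi^2+\Delta_0^2}}=\ln\frac{2\xi_0}{\Delta_0}+o(1),\qquad\int_0^{\xi_0}\frac{d\xi}{\xi}\tanh\frac\xi{2T_c}=\ln\frac{2e^{\gamma_E}\xi_0}{\pi T_c}+o(1).$$

Letting $\lambda\to0$ and then $k_0\to0$, we obtain at $T=0$

$$\chi=\frac1{4\pi\mathcal M}\ln\frac1{\Delta_0}+\chi_0+o(1),\tag{D2}$$

where $\chi_0$ is the constant in the same expansion for the bare bands with a constant mass. At $T_c$ the same formula holds with $\Delta_0$ replaced by $\pi e^{-\gamma_E}T_c$. Comparison with Eq. (A11) proves Eq. (7).

For $J=1/2$ one has $E_0=2w$ exactly, so $A\to\mathfrak a/4$. The square-lattice Green function satisfies $\langle(w+z)^{-1}\rangle=\pi^{-1}\ln(8/z)+o(1)$ as $z\downarrow0$. This gives $\langle(w^2+z^2)^{-1/2}\rangle=\pi^{-1}\ln(16/z)+o(1)$, and therefore $\chi_0=(4\pi)^{-1}\ln32$.

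Finally, $\mathcal M=(t_*+2J_*)/2+O(\lambda^2)$. Inserting the limiting values $\varphi_a=-(\cos p_1+\cos p_2)/(2w)$ and $\varphi_b=-\sin p_1\sin p_2/(2w)$ in Eq. (D1) shows that $4(\mathcal M-1)/g$ tends to the second sum in Eq. (9). Equations (A11) and (D2) then give

$$\ln\frac{32}{\Delta_0}=\frac{4\pi}g+\pi\,\mathcal C+o(1),$$

which is Eq. (8). ∎
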